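\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{qn}[tm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sW}{{\mathscr W}}
\newcommand{\M}{\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\G}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\prj}{\mathrm{pr}}
\newcommand{\dat}[1]{\langle #1\rangle}

\title{The perverse and weight filtrations on the integral cohomology of
Hilbert schemes of log Calabi--Yau surfaces}
\author{Claude}
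\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Cataldo, Hausel and Migliorini matched, in rational cohomology, the perverse
Leray filtration for the Hilbert schemes of the cotangent bundle of an elliptic
curve with the weight filtration for those of $\C^*\times\C^*$. We prove this
exchange with integer coefficients and with coefficients in any field. We do so
for the Hilbert schemes of every log Calabi--Yau surface with maximal boundary,
and for all their finite \'etale covers. We also show that the general exchange
proposed by these authors fails over the integers.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main result}

Let $E$ be an elliptic curve, let $X=E\times\C$ be its cotangent bundle and let
$T=\C^*\times\C^*$. The Hilbert scheme $X^{[n]}$ maps properly onto the symmetric
product $\C^{(n)}\simeq\C^n$, so its cohomology has a perverse Leray filtration
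$\sP$. The cohomology of $T^{[n]}$ has a weight filtration $\sW$. De Cataldo,
Hausel and Migliorini \cite[Theorem 4.1.1]{dCHM} constructed a linear isomorphism
$\phi^{[n]}:H^*(X^{[n]},\Q)\to H^*(T^{[n]},\Q)$ which carries $\sP_k$ onto
$\sW_{2k}$.

Much has been proved since. Zhang \cite{Zh} showed that such an exchange passes
from a pair of surfaces to their Hilbert schemes. Shen and Zhang \cite{SZ} treated
the five families of Hilbert schemes which Groechenig \cite{Gro} had identified with
moduli spaces of parabolic Higgs bundles. Felisetti and Mauri \cite{FM} treated
generalized Kummer varieties, and Harder \cite{Ha} log Calabi--Yau surfaces. The
$P=W$ conjecture for ${\rm GL}_n$ was proved in \cite{MS,HMMS}, and Su \cite{Su}
has treated generic character varieties of punctured curves for all reductive groups.

These results concern rational cohomology, whereas both filtrations are defined
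for arbitrary coefficients. A rational identity does not locate the torsion classes,
does not say whether the steps of the filtrations are saturated, and does not
determine the filtrations modulo $p$. The usual tools are also unavailable. The
decomposition theorem for the Hilbert--Chow map fails modulo $2$ already for $n=2$.
Relative hard Lefschetz fails modulo every prime $p\le n$, because the $n$-th power
of a class in $H^2(E^n,\Z)$ is divisible by $n!$.

Our main result is Theorem \ref{main}. Let $Y$ be a Looijenga surface, that is, the
complement of a singular nodal anticanonical curve in a nonsingular rational
projective surface. Let $f:Y\to\C$ be a topological fibration, with finitely many
singular fibres of any kind, whose general fibres are the tori surrounding a node of
the boundary (see \S\ref{loo}). Let $V$ be $Y^{[n]}$ or a finite \'etale cover of it.
Then, for every finitely generated abelian group $A$,
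\[
\sP_kH^d(V,A)=\sW_{2k}H^d(V,A)=\sW_{2k+1}H^d(V,A).
\]
Moreover, this group consists of the classes which vanish on the locus of subschemes
meeting each of $n-d+k+1$ disjoint thickened fibres of $f$. No hypothesis on torsion
is made.

For the original pair of surfaces we obtain Theorem \ref{pairs}: the map $\phi^{[n]}$
comes from an isomorphism of integral cohomology rings, and it exchanges the two
filtrations for all coefficients. The same exchange holds for the other four families
of \cite{SZ} and for the generalized Kummer varieties of \cite{FM}. We know of no
earlier integral or modular $P=W$ theorem for these varieties in dimension greater
than two.

The integral statement is not a formal consequence of the rational one. In
\cite[\S4.4]{dCHM} it is asked whether every member of a certain class of integrable
systems has a partner with which it exchanges filtrations. Proposition \ref{counter}
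gives a member which has a partner over $\Q$, and none over $\Z$ or $\Z/2$. We do not
settle the integral question for character varieties of higher genus.

The proof compares each filtration with the topological one just described. For
$\sP$ we use the description by linear sections of de Cataldo and Migliorini
\cite{dCM}, which \v{Z}ivanovi\'c \cite{Zi} has applied to the top rational cohomology
of Hilbert schemes. For $\sW$ we imitate a flag of linear sections by a flag at
infinity, made of the subschemes meeting more and more boundary curves. The main step,
Proposition \ref{pure}, is a purity statement for the graded pieces of this flag,
modelled on Beilinson's basic lemma \cite{Be}. The idea of detecting weights by
restriction to tori appears in \cite{Ha}, and that of controlling them by cells
$(\C^*)^a\times\C^b$ in Mellit's work \cite{Me}.

\subsection{Notation}

Varieties are complex and quasi-projective. Sheaves are taken in the classical
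topology, and functors are derived. The letter $A$ denotes a finitely generated
abelian group. The statements for a field of coefficients follow from those for $\Z$
and $\Z/p$ by flat extension of scalars.

Let $V$ be nonsingular and let $j:V\to\overline V$ be a compactification with simple
normal crossing boundary. The weight filtration is
\begin{equation}\label{defW}
\sW_{d+b}H^d(V,A)=\im\{H^d(\overline V,\tau_{\le b}\,j_*A)\to H^d(V,A)\}.
\end{equation}
It is independent of $\overline V$ and functorial \cite{GS,GN,Bo}. Note that
$\sW_{d-1}H^d=0$.

Let $h:V\to Q$ be a proper continuous map to an affine variety of dimension $m$, such
that $h_*A$ is algebraically constructible. We define $\sP_kH^d(V,A)$ as the image of
$H^{d-m}(Q,{}^p\tau_{\le k}(h_*A[m]))$, for the middle perversity. By
\cite[Theorem 4.1.1]{dCM}, which is proved for sheaves of abelian groups,
\begin{equation}\label{flag}
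\sP_kH^d(V,A)=\Ker\{H^d(V,A)\to H^d(h^{-1}\Lambda^{d-k-1},A)\},
\end{equation}
where $\Lambda^s\subseteq Q$ is a general linear section of dimension $s$.

For a nonsingular surface $S$, the points of $S^{(n)}$ are called \emph{cycles}. The
cycles with given multiplicities $\nu$ form the \emph{diagonal stratum} $S^{(n)}_\nu$.
A \emph{cover} is a finite \'etale map. A \emph{cell} is a variety isomorphic to some
$(\C^*)^a\times\C^b$. A variety is \emph{paved} by cells if it has a finite filtration
by closed subvarieties whose successive differences are cells. A connected cover of a
cell is a cell. Vector bundles on a cell are trivial \cite{Sw}, and hence so are
affine bundles, by which we mean torsors under vector bundles.

\section{Hilbert schemes of surfaces without the decomposition theorem}

\subsection{The subgroups $F(N)$ attached to open subsets of a surface}\label{secF}

Let $S$ be a nonsingular complex surface and $V\to S^{[n]}$ a cover. Let
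$\pi:V\to S^{(n)}$ be the induced proper map and set $K=\pi_*A$. The map $\pi$ is a
fibre bundle over each diagonal stratum, so the cohomology sheaves of $K$ are locally
constant on these strata. We shall use the following fact
\cite[Proposition 2.7.8]{KS}: a complex on the product of a space and a ball, whose
cohomology sheaves are locally constant along the balls, is pulled back from the first
factor.

A \emph{compression} of $S$ is a continuous family of injective maps $g_t:S\to S$,
$t\in[0,1]$, with $g_0={\rm id}$. We also write $g_t$ for the induced maps of $S^{(n)}$.

\begin{lm}\label{compress}
Let $g_t$ be a compression. For open sets $\Omega,\Omega'\subseteq S^{(n)}$ with
$g_1(\Omega)\subseteq\Omega'$ there are maps
$g_1^*:H^*(\Omega',K)\to H^*(\Omega,K)$, compatible with restrictions. If
$\Omega=\Omega'$ is mapped into itself by every $g_t$, then $g_1^*$ is the identity.
In particular, if $g_1(\Omega)\subseteq\Omega'$, a class in $H^*(V,A)$ which vanishes
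over $\Omega'$ vanishes over $\Omega$.
\end{lm}

\begin{proof}
The map $G(c,t)=g_t(c)$ sends each segment $\{c\}\times[0,1]$ into one diagonal
stratum. Hence there is an isomorphism $G^*K\simeq\prj^*K$ which is the identity at
$t=0$. Its restriction to $t=1$ defines $g_1^*$. If $\Omega$ is preserved, then the
identity and $g_1^*$ are the compositions of $G^*$ with the restrictions of
$H^*(\Omega\times[0,1],\prj^*K)$ to the two ends, and these restrictions agree.
For a global class $\alpha$ we get
$\alpha|_\Omega=(g_1^*\alpha)|_\Omega=g_1^*(\alpha|_{\Omega'})$.
\end{proof}

Let $N=(N_1,\dots,N_l)$ be disjoint open subsets of $S$. Let $\Omega(N)$ be the open
set of cycles which meet every $N_i$, and set
\[
F(N)=\Ker\{H^*(V,A)\to H^*(\Omega(N),K)\}.
\]
By Lemma \ref{compress}, for every compression,
\begin{equation}\label{mono}
g_1(N_i)\subseteq N_i'\ \text{ for all }i\quad\Longrightarrow\quad F(N')\subseteq F(N).
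\end{equation}

\subsection{An integral lift of the map $\phi^{[n]}$}

We recall the map attached in \cite[\S2.3]{dCHM} to a diffeomorphism
$\Phi:S_1\to S_0$. For a partition $\nu=1^{a_1}2^{a_2}\cdots$ of $n$, of length
$l(\nu)$, let $r^{(\nu)}:\prod S^{(a_i)}\to S^{(n)}$ be the normalization of the closure
of $S^{(n)}_\nu$. The natural correspondences give an isomorphism
\[
\gamma_S:\bigoplus_\nu r^{(\nu)}_*\Q[2l(\nu)]\xrightarrow{\ \simeq\ }\pi_*\Q_{S^{[n]}}[2n].
\]
If the two surfaces are identified by $\Phi$, then $\phi^{[n]}$ is induced by
$\gamma_{S_1}\gamma_{S_0}^{-1}$.

The next proof is a variant of Voisin's construction of Hilbert schemes of almost
complex fourfolds \cite{Vo,Gri}. It is short because our surfaces are parallelizable.

\begin{pr}\label{lift}
Let $S_0,S_1$ be two complex structures on a $4$-manifold $S$, homotopic as almost
complex structures, with Hilbert--Chow maps $\pi_0,\pi_1$. Assume that the complex
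tangent bundle of $S_1$ is topologically trivial. Then there are isomorphisms
$\pi_{0*}A\simeq\pi_{1*}A$ in the derived category of $S^{(n)}$, natural in $A$. The
induced maps
\[
\phi^{[n]}_A:H^*(S_0^{[n]},A)\xrightarrow{\ \simeq\ }H^*(S_1^{[n]},A)
\]
preserve cup products if $A$ is a ring, and $\phi^{[n]}_\Z\otimes\Q=\phi^{[n]}$.
\end{pr}

\begin{proof}
Choose a path of real trivializations $\theta_t:TS\to\C^2$, such that $\theta_i$ is
complex linear for $S_i$, $i=0,1$. Call a smooth map $\zeta$ from an open subset of $S$
to $\C^2$ \emph{$t$-adapted} if $\|d\zeta\circ\theta_t^{-1}-1\|<1$ everywhere and, when
$t$ is $0$ or $1$, it is holomorphic on $S_t$. Such maps are local diffeomorphisms, and
convex combinations of them are again $t$-adapted.

Every point of $S^{(n)}\times[0,1]$ has a neighbourhood $U^{(n)}\times I$ such that $U$
carries a map which is $t$-adapted for all $t\in I$: take for $U$ a union of small
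balls. A partition of unity on $S^{(n)}\times[0,1]$ therefore gives $t$-adapted maps
$\zeta_{c,t}$, defined near the support of $c$ and continuous in $(c,t)$.

Let $\mathcal H$ be the set of triples $(c,t,Z)$, where $Z$ is a subscheme with cycle
$c$ for the complex structure pulled back by $\zeta_{c,t}$. Let
$\Pi:\mathcal H\to S^{(n)}\times[0,1]$ be the projection. Near a point
$(\sum m_is_i,t_0)$, choose small disjoint balls $U_i\ni s_i$ on which the maps
$\zeta_{c,t}$ are injective. Then $\Pi$ is the pull-back of
$\prod(\C^2)^{[m_i]}\to\prod(\C^2)^{(m_i)}$ along the continuous map
\[
(c,t)\longmapsto\bigl(\zeta_{c,t}(c\cap U_i)\bigr)_i .
\]
These descriptions define a topology on $\mathcal H$. They agree on overlaps because
Hilbert schemes factor over disjoint open sets. The map $\Pi$ is proper, and it
restricts to $\pi_i$ at $t=i$.

The displayed map sends each segment $\{c\}\times I$ into one product of diagonal
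strata. Hence the cohomology sheaves of $\Pi_*A$ are locally constant along segments,
and both restrictions $\prj_*\Pi_*A\to\pi_{i*}A$ are isomorphisms. They are induced by
inclusions of spaces, so they are natural and multiplicative.

The perverse sheaves $r^{(\nu)}_*\Q[2l(\nu)]$ are simple, have distinct supports and
have endomorphism ring $\Q$. So, over $\Q$, our isomorphism differs from
$\gamma_{S_1}\gamma_{S_0}^{-1}$ by a scalar on each summand. At $c\in S^{(n)}_\nu$, the
map $\gamma_{S_i}$ sends the section $1$ of the $\nu$-summand to a multiple of the
orientation class of $\pi_i^{-1}(c)$, and the multiple depends only on $\nu$. The
charts $\zeta_{c,t}$, followed by translations, identify all the fibres over
$\{c\}\times[0,1]$ holomorphically with one product of punctual Hilbert schemes. The
orientation classes thus correspond, and the scalars are $1$.
\end{proof}

\subsection{A paving of $(\C^*\times\C^*)^{[n]}$}

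Part (b) below is due to Ellingsrud and Str{\o}mme \cite{ES}. The proof of (a) is a
geometric form of the count of ideals by Kassel and Reutenauer \cite{KR}. The recursion
which we use goes back to Lazard \cite{La}.

\begin{pr}\label{paving}
Let $n\ge1$.

{\rm (a)} The variety $T^{[n]}$ is paved by cells of dimension at least $n+1$.

{\rm (b)} The locus in $(\C^2)^{[n]}$ of subschemes supported on a given line is paved
by affine spaces of dimension $n$.
\end{pr}

\begin{proof}
Put $R=\C[y]$. For an ideal $I\subseteq R[x]$ of finite colength, the elements of degree
less than $m$ in $x$ form a free $R$-module $I_{<m}$ of rank $m$. Suppose that $I$
contains a polynomial $g$, monic of degree $m\ge1$ in $x$. The coefficients of $x^{m-1}$
in the elements of $I_{<m}$ form an ideal of $R$. Let $P$ be its monic generator and let
$d_m=\deg P$.

The coefficient of $x^{m-1}$ in a product is a perfect pairing on $R[x]/(g)$. As
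$I/(g)$ is an ideal, all its elements are therefore divisible by $P$. Thus
\[
I=(g)+PI',\qquad I'=(I:P),
\]
and $I'$ contains a monic polynomial of degree $m-1$. Conversely, such an $I'$, a monic
$P$ and a monic $g\in I'$ of degree $m$ define an ideal $I$ by this formula. It
determines $I'$ and $P$, and it determines $g$ exactly modulo $PI'_{<m}$. The colength
of $I$ exceeds that of $I'$ by $md_m$. Its zero set is the union of that of $I'$ and of
$\{g=P=0\}$.

Starting from $m=n$, we attach to each point of $(\C^2)^{[n]}$ a sequence $(d_m)$ with
$\sum md_m=n$. The polynomials $P$ record the ideal of leading terms in $x$. So the
points with given $(d_m)$ form a Bia{\l}ynicki-Birula stratum for the action which
scales $x$. These strata are nonsingular, and they are the successive differences of a
closed filtration. The recursion gives a bijective morphism from an iterated affine
bundle onto each stratum, which is an isomorphism by Zariski's main theorem.

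The subschemes supported on $y=0$ are those with $P=y^{d_m}$ at every step. In each
stratum they form an affine space of dimension $\sum md_m=n$. This proves (b).

The zero set of $I$ lies in $T$ if and only if that of $I'$ does and $P$ is prime to
$y\,g(0,y)$. The ideal $I'$ is generated by $I'_{<m}$. If its zero set lies in $T$,
evaluation at $x=0$ therefore maps $I'_{<m}$ onto $R$. Hence, inside $T^{[n]}$, step $m$
is an affine bundle of rank $(m-1)d_m$ over the product of step $m-1$ with $R_{d_m}$,
where
\[
R_d=\{(P,u): P\text{ monic of degree }d,\ \deg u<d,\ P\text{ prime to }yu\}.
\]
It remains to pave $R_d$, for $d\ge1$, by cells of dimension at least $d+1$.

Let $R_{a,b}$ be the variety of pairs $(P,u)$ of monic polynomials of degrees $a,b$ with
$P$ prime to $yu$. We have $R_{0,b}=\C^b$. If $a>b$, divide $P$ by $yu$. If
$1\le a\le b$, divide $u$ by $P$. The remainder is not zero, and filtering by its degree
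divides $R_{a,b}$ into the pieces
\[
\C^{a-b-1}\times\C^*\times R_{a',b}\quad(a'\le b),\qquad\text{respectively}\qquad
\C^{b-a}\times\C^*\times R_{a,b'}\quad(b'<a).
\]
By induction on $a+b$, the variety $R_{a,b}$ is paved by cells of dimension at least
$\max(a,b)$. Finally, the degree of $u$ divides $R_d$ into the pieces
$\C^*\times R_{d,b}$ with $b<d$.
\end{proof}

\subsection{Integral motives and their levels}

We keep track of integral weights by means of motives. For a variety $Q$, let
$\mathbf{DA}(Q)$ be the category of constructible objects in the stable
$\mathbb A^1$-derived category, for the Nisnevich topology and with coefficients in $\Z$.
Its unit is $\one$, and $p$ always denotes the map to a point. We use the six operations,
with base change, localization, homotopy invariance and purity for smooth pairs
\cite{Ay1}. The Betti realization commutes with these operations \cite{Ay2}.

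For $\M\in\mathbf{DA}({\rm pt})$, let $H^d(\M,A)$ be the cohomology of the Betti
realization of $\M$ with coefficients in $A$. Adding transfers turns $\M$ into a
Voevodsky motive. Bondarko's Chow weight structure then gives $H^d(\M,A)$ a finite
filtration $\sW$, functorial in $\M$; see \cite[\S\S2, 3, 6]{Bo} and \cite[\S3.3]{LW}.
It is the abutment of the weight spectral sequence, whose $E_2$-terms are cohomological
functors of $\M$. For $\M=p_*\one_V$, with $V$ nonsingular, this is the usual spectral
sequence of a normal crossing compactification, and $\sW$ is (\ref{defW}).

We say that $\one(-k)[-k-s]$ has \emph{level} $s$. We say that $\M$ has level $\le s$
(resp.\ $\ge s$) if it is an iterated extension of such objects with levels $\le s$
(resp.\ $\ge s$). The shift $[1]$ lowers levels by one. For a cell $\kappa$, the motive
$p_*\one_\kappa$ is an extension of objects of level $0$, and $p_!\one_\kappa$ is an
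extension of objects of level $\dim\kappa$.

\begin{lm}\label{level}
Let $\M'\to\M\to\M''$ be a distinguished triangle, with $\M'$ of level $\ge s$ and $\M''$
of level $\le s-1$. Then, for $k=d-s$,
\[
\sW_{2k}H^d(\M,A)=\sW_{2k+1}H^d(\M,A)=\Ker\{H^d(\M,A)\to H^d(\M'',A)\}.
\]
\end{lm}

\begin{proof}
The only $E_2$-term of $\one(-i)[-i-t]$ has total degree $i+t$ and weight $2i$. The
vanishing of an $E_2$-term is stable under extensions. So $\sW_{2k}H^d(\M',A)$ is the
whole group and $\sW_{2k+1}H^d(\M'',A)=0$. By functoriality the image of $H^d(\M',A)$
lies in $\sW_{2k}$, and $\sW_{2k+1}$ lies in the kernel. The image equals the kernel.
\end{proof}

A \emph{datum} $\xi=(V,Q,\Lambda)$ consists of a morphism $q:V\to Q$ and a locally closed
subvariety $i:\Lambda\to Q$. Its motive is $\M(\xi)=p_*i^!q_!\one$. The following
properties are immediate from localization and base change.
\begin{itemize}
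\item[(M1)] For closed subsets $\Lambda_0\subseteq\Lambda$ and $V_0\subseteq V$ there are
distinguished triangles
\begin{gather*}
\M(V,Q,\Lambda_0)\to\M(V,Q,\Lambda)\to\M(V,Q,\Lambda\setminus\Lambda_0),\\
\M(V\setminus V_0,Q,\Lambda)\to\M(V,Q,\Lambda)\to\M(V_0,Q,\Lambda).
\end{gather*}
\item[(M2)] If $Q'\to Q$ is \'etale and maps $\Lambda'$ isomorphically onto $\Lambda$, then
$\M(V\times_QQ',Q',\Lambda')=\M(V,Q,\Lambda)$.
\item[(M3)] If $Q\to Q'$ is proper and $\Lambda$ is the preimage of $\Lambda'$, then
$\M(V,Q,\Lambda)=\M(V,Q',\Lambda')$.
\end{itemize}

Products of data are taken componentwise. A \emph{cover} of a datum is obtained by
replacing $V$ with a cover. A cover of a product need not be a product, so we use the
following notion in place of the K\"unneth formula. We say that $\xi$ is \emph{built
from} a collection $\{\xi_\alpha[r_\alpha]\}$ if, for every datum $\eta$, the motive of
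every cover of $\xi\times\eta$ is an iterated extension of objects $\M(\zeta)[r_\alpha]$,
with $\zeta$ a cover of $\xi_\alpha\times\eta$. This relation is transitive and
compatible with products. We call $\xi$ \emph{null} if the motives of all covers of all
products $\xi\times\eta$ are zero.

\subsection{Cutting a surface along a curve}

Let $S$ be a nonsingular algebraic surface, $U\subseteq S$ an open subset and
$C\subseteq S$ a closed subset. Set
\[
\dat{U,S,C}_n=(U^{[n]},S^{(n)},C^{(n)}),\qquad \dat{U,S}_n=\dat{U,S,S}_n .
\]
The motive of $\dat{U,S}_n$ computes the cohomology of $S^{[n]}$ relative to the
complement of $U^{[n]}$.

\begin{lm}\label{cut}
Let $C_1,\dots,C_r\subseteq S$ be disjoint closed subsets, with Zariski open
neighbourhoods $S_1,\dots,S_r$, and let $S_0=S\setminus\bigcup C_i$. Let $\Lambda$ be the
set of cycles of degree $b_i$ on $C_i$ and $b_0$ on $S_0$. Then
$(U^{[n]},S^{(n)},\Lambda)$ is built from
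\[
\dat{U\cap S_0,S_0}_{b_0}\times\prod_{i=1}^r\dat{U\cap S_i,S_i,C_i}_{b_i}.
\]
\end{lm}

\begin{proof}
Let $Q'\subseteq\prod_{i\ge0}S_i^{(b_i)}$ be the open set of tuples with disjoint
supports. The sum map $Q'\to S^{(n)}$ is \'etale, and it sends
$S_0^{(b_0)}\times\prod C_i^{(b_i)}$ isomorphically onto $\Lambda$. The pull-back of
$U^{[n]}$ to $Q'$ is an open subset of the nonsingular variety
$\prod(U\cap S_i)^{[b_i]}$, with complement of codimension at least two. The two have
the same fundamental group. So covers extend from one to the other, also after taking a
product with another variety. Now apply (M2) to the sum map and to the inclusion of $Q'$.
\end{proof}

The next argument is the usual proof of Springer's contraction lemma \cite{Sp}.

\begin{lm}\label{null}
If $S$ is $\C\times\C^*$ or $\C\times\PP^1$, then $\dat{T,S}_n$ is null for $n\ge1$.
\end{lm}

\begin{proof}
A locally closed set is a difference of two open sets. By (M1) and (M2) it is therefore
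enough to consider $\eta=(V',Q',Q')$. Let $V$ be a cover of $T^{[n]}\times V'$, let
$q:V\to Q=S^{(n)}\times Q'$ be the induced map and put $L=q_!\one$. Let
$a:\C\times Q\to Q$ multiply the first coordinate of $S$ by $t^e$. For a suitable $e>0$
this action of $\C^*$ lifts to $V$. The set $a(0\times Q)$ is disjoint from $q(V)$. By
base change, $a^*L$ is the extension by zero of $\prj^*L$ from $\C^*\times Q$. Homotopy
invariance gives $p_*a^*L=0$. But restriction to $t=1$ shows that $p_*L$ is a retract of
$p_*a^*L$.
\end{proof}

The contribution of a boundary curve will be the datum
\[
\omega_n=\dat{T,\ \C\times\C^*,\ 0\times\C^*}_n .
\]
We describe it once by ordinary cohomology and once by cohomology with compact supports.

\begin{pr}\label{wall}
Let $(a_1,\dots,a_r)$ range over the sequences of positive integers with sum $n$. Then
$\omega_n$ is built from each of the two collections
\[
\Bigl\{\Bigl(\prod_{i=1}^r\dat{T,T}_{a_i}\Bigr)[-r]\Bigr\},\qquad
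\Bigl\{\Bigl(\prod_{i=1}^r\dat{T,\PP^1\times\PP^1}_{a_i}\Bigr)[r]\Bigr\}.
\]
\end{pr}

\begin{proof}
Let $C$ be a closed curve in a surface $S\supseteq T$, disjoint from $T$. Write
$\sigma_n=\dat{T,S}_n$, $\gamma_n=\dat{T,S,C}_n$ and $\delta_n=\dat{T,S\setminus C}_n$.
These three data have the same first entry, hence the same covers. Filter $S^{(n)}$ by
the degree $b$ on $C$. The closed piece $b=n$ gives $\gamma_n$, and the open piece $b=0$
gives $\delta_n$. By Lemma \ref{cut}, the piece of degree $b$ is built from
$\delta_{n-b}\times\gamma_b$. Property (M1) now has two consequences.

(i) Suppose that $\sigma_n$ is null for all $n\ge1$. Then $\gamma_n$ is built from the
$(\delta_a\times\gamma_{n-a})[-1]$ with $a\ge1$, and $\delta_n$ is built from the
$(\delta_{n-a}\times\gamma_a)[1]$ with $a\ge1$. By induction, $\gamma_n$ is built from
the $(\prod\delta_{a_i})[-r]$, and $\delta_n$ from the $(\prod\gamma_{a_i})[r]$.

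(ii) Suppose that $\delta_n$ is null for all $n\ge1$. Then $\gamma_n$ is built from
$\sigma_n$.

We apply these four times. In each case the hypothesis is Lemma \ref{null}, up to
exchanging or inverting coordinates. Rule (i) for $(S,C)=(\C\times\C^*,0\times\C^*)$
gives the first collection. Rule (ii) for $(\PP^1\times\C^*,0\times\C^*)$ shows that
$\omega_n$ is built from $\dat{T,\PP^1\times\C^*}_n$. By rule (i) for
$(\PP^1\times\C,\PP^1\times0)$, the latter is built from the
$(\prod\dat{T,\PP^1\times\C,\PP^1\times0}_{a_i})[r]$. By rule (ii) for
$(\PP^1\times\PP^1,\PP^1\times0)$, the $i$-th factor here is built from
$\dat{T,\PP^1\times\PP^1}_{a_i}$.
\end{proof}

\section{Looijenga surfaces and the filtrations $\sP$ and $\sW$}\label{loo}

From now on $Y=\overline Y\setminus D$, where $\overline Y$ is a nonsingular rational
projective surface and $D\in|-K_{\overline Y}|$ is a singular nodal curve. We fix $n\ge1$
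and a cover $V\to Y^{[n]}$, and we keep the notation $\pi$, $K$, $F(N)$ of \S\ref{secF}.

Identify a neighbourhood of a node of $D$ holomorphically with a bidisc, in such a way
that $D=\{xy=0\}$. The tori $\{|x|=a,\ |y|=b\}\subset Y$ are the \emph{corner tori} of
this chart. A proper continuous map $f:Y\to\C$ is \emph{admissible} if:
\begin{enumerate}
\item it is a fibre bundle over the complement of a finite set $\Sigma$;
\item after composing $f$ with a homeomorphism of $Y$ isotopic to the identity, the fibres
over some open disc $\Delta\subseteq\C\setminus\Sigma$ are corner tori of one chart.
\end{enumerate}
The basic example is $\Log=(-\log|x|,-\log|y|):T\to\R^2$. Every $Y$ has admissible maps.
Indeed, by plumbing, the end of $Y$ is $L\times(0,\infty)$, where $\theta:L\to S^1$ is a
torus bundle whose fibres near the nodes are corner tori. One may set $f(u,r)=r\theta(u)$
on the end and $f=0$ elsewhere.

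We fix an admissible $f$ and put $h=f^{(n)}\circ\pi:V\to\C^{(n)}$.

\subsection{A toric model and the subgroups $F_l$}\label{toric}

Blowing up a node of $D$ does not change $Y$. After doing so repeatedly, we may assume
that $\overline Y$ is obtained from a nonsingular toric surface by successively blowing up
nonsingular points of the boundary, the new boundary being the strict transform of the old
one \cite[Proposition 1.3]{GHK}. Removing the boundary at each stage gives open sets
\[
T=U_0\subset U_1\subset\dots\subset U_m=Y .
\]
The curve $C_k=U_k\setminus U_{k-1}$ is an affine line. The standard chart of a blow-up
identifies a Zariski neighbourhood of it with a neighbourhood of a line in $\C^2$.

Choose round open discs $\Delta_1,\dots,\Delta_l\subset\R^2$ with disjoint closures, and set
\[
F_l=F(\Log^{-1}\Delta_1,\dots,\Log^{-1}\Delta_l)\subseteq H^*(V,A).
\]
Any two choices are related by a compactly supported isotopy of $\R^2$. This lifts to
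$T=\R^2\times(S^1)^2$ and extends by the identity to $Y$. By (\ref{mono}), $F_l$ is
independent of the discs. We put $F_l=0$ for $l\le0$. Note that $F_l=H^*(V,A)$ for $l>n$.

\begin{lm}\label{tubes}
Let $z_1,\dots,z_l\in\Delta$ be distinct, and let $\Delta_i$ be sufficiently small discs
centred at the $z_i$. Then $F(f^{-1}\Delta_1,\dots,f^{-1}\Delta_l)=F_l$.
\end{lm}

\begin{proof}
By (\ref{mono}), isotopies of $Y$ do not change $F(N)$. So we may assume that the fibres
over $\Delta$ are corner tori of a chart $(x,y)$. Call the preimage of a round disc under
$(-\log|x|,-\log|y|)$ a tube. Each $f^{-1}\Delta_i$ lies between two small tubes, so it is
enough to prove the claim for $l$ tubes with disjoint closures.

Blowing up nodes replaces $x,y$ by monomials in them and preserves the corner tori. We may
therefore move the tubes as close as we wish to a node of the toric model, and assume that
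$(x,y)$ is a chart at this node. Two characters of $T$ form another chart there. Up to
order they are $ux$ and $vy$, with $u,v$ invertible. The charts $(u^tx,v^ty)$ and the
isotopy extension theorem carry our tubes onto preimages under $\Log$ of disjoint ellipses,
which are isotopic to round discs.
\end{proof}

\subsection{The perverse Leray filtration for $h:V\to\C^{(n)}$}

Stratify $\C^{(n)}$ by prescribing the multiplicity at each point of $\Sigma$ and the
partition formed by the remaining multiplicities. This algebraic stratification is
analytically a product along each stratum, so it is a Whitney stratification.

\begin{lm}\label{constr}
The complex $h_*A$ is constructible for this stratification.
\end{lm}

\begin{proof}
Let $c=\sum m_iz_i$. A small ball $\mathcal U$ around $c$ in its stratum is obtained by
moving the points $z_i\notin\Sigma$. Local trivializations of $f$ identify the preimage of
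$\mathcal U$ in $Y^{(n)}$ with the product of $\mathcal U$ and the fibre over $c$. Each
slice $\mathcal U\times\{{\rm pt}\}$ lies in one diagonal stratum. So $K$ is pulled back
from the fibre, and by proper base change $h_*A$ is constant on $\mathcal U$.

Let $\mathcal U_\epsilon=\prod\{|z-z_i|<\epsilon\}^{(m_i)}$. Over an annulus in
$\C\setminus\Sigma$, the bundle $f$ is a product in the radial direction. Hence radial
isotopies which shrink these discs, and are the identity near their centres, lift to $Y$.
By Lemma \ref{compress}, the restriction
$H^*(h^{-1}\mathcal U_\epsilon,A)\to H^*(h^{-1}\mathcal U_{\epsilon'},A)$ is bijective for
small $\epsilon'<\epsilon$. Restriction from a manifold to a relatively compact open subset
has finitely generated image. So the stalk at $c$ is finitely generated.
\end{proof}

\begin{pr}\label{PF}
We have $\sP_kH^d(V,A)=F_lH^d(V,A)$, where $l=n-d+k+1$.
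\end{pr}

\begin{proof}
By (\ref{flag}) we may assume that $1\le l\le n$. Take $z_i$ and $\Delta_i$ as in Lemma
\ref{tubes}, and put $N_i=f^{-1}\Delta_i$. Identify $\C^{(n)}$ with the space of monic
polynomials. The cycles containing $z_1,\dots,z_l$ form an affine subspace $\Lambda_z$ of
dimension $n-l=d-k-1$.

The cycles on $\PP^1$ which meet every $\Delta_i$ form an open neighbourhood of the closure
of $\Lambda_z$ in $(\PP^1)^{(n)}=\PP^n$. This neighbourhood contains all nearby linear
subspaces of the same dimension, and in particular a general one. Thus
$F_lH^d\subseteq\sP_kH^d$ by (\ref{flag}).

For the converse, let $L={}^p\tau_{\le k}(h_*A[n])$. The sheaf $\mathcal H^j(L)$ is supported
on strata of dimension at most $k-j$. Since $z_i\notin\Sigma$, a stratum of dimension $e$
meets $\Lambda_z$ in dimension at most $e-l$. So $\mathcal H^j(L)|_{\Lambda_z}$ has support
of dimension at most $k-j-l$. Artin's vanishing theorem gives $H^i(\Lambda_z,L)=0$ for
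$i>k-l$, and in particular for $i=d-n$.

A class $\alpha\in\sP_kH^d$ therefore vanishes over $\Lambda_z$, hence over an open
neighbourhood $\mathcal U$ of $\Lambda_z$. Choose a closed disc $\Delta'$ containing $\Sigma$
and the $z_i$ in its interior. By compactness, once the $\Delta_i$ are small enough, every
cycle on $\Delta'$ which meets all the $\Delta_i$ belongs to $\mathcal U$. Lifting a radial
contraction, we obtain a compression with $g_1(Y)\subseteq f^{-1}\Delta'$ which is the
identity on the $N_i$. It sends $\Omega(N)$ into the preimage of $\mathcal U$. By Lemmas
\ref{compress} and \ref{tubes}, $\alpha\in F(N)=F_l$.
\end{proof}

\subsection{A flag at infinity and its graded pieces}

Choose $n+1$ distinct rational rays in $\R^2$ which are not rays of the fan of the toric
model. After further blow-ups of nodes, they correspond to disjoint orbits
$B_1,\dots,B_{n+1}\simeq\C^*$ in the boundary. For $J\subseteq\{1,\dots,n+1\}$ put
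\[
Y_J=Y\cup\bigcup_{j\in J}B_j .
\]
This is a nonsingular surface in which the $B_j$, $j\in J$, are closed. The sets
$T\cup B_j\simeq\C\times\C^*$ are open in it.

Let $Q_l$ be the $n$-th symmetric product of $Y_{\{1,\dots,l\}}$. Let $\Lambda_l\subseteq Q_l$
be the closed set of cycles meeting each of $B_1,\dots,B_l$. For $l\ge1$, let
$\Lambda_l'\subseteq Q_l$ be the closed set of cycles meeting each of $B_1,\dots,B_{l-1}$. Set
\[
\E_l=\M(V,Q_l,\Lambda_l),\qquad \G_l=\M(V,Q_l,\Lambda_l').
\]
Then $\E_0=p_*\one_V$. Also $\E_{n+1}=0$, because a cycle of degree $n$ cannot meet $n+1$
disjoint curves. Since $\Lambda_l'\setminus\Lambda_l=\Lambda_{l-1}$, properties (M1) and (M2)
give distinguished triangles
\begin{equation}\label{tower}
\E_l\to\G_l\to\E_{l-1}\to\E_l[1].
\end{equation}

\begin{pr}\label{pure}
For $1\le l\le n+1$, the motive $\G_l$ has level $\le n$ and level $\ge n$.
\end{pr}

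\begin{proof}
Filter $\Lambda_l'$ by the degrees $b_j$ on $B_j$, for $j<l$. By Lemma \ref{cut}, the datum
$(Y^{[n]},Q_l,\Lambda_l')$ is built from the products
$\dat{Y,Y\cup B_l}_{b_0}\times\prod_{j<l}\omega_{b_j}$. Cut the first factor successively along
$C_m,\dots,C_1$. It is built from the products
\[
\dat{T,T\cup B_l}_{c_0}\times\prod_{k=1}^m\dat{U_k,U_k,C_k}_{c_k},
\]
and those with $c_0>0$ are null by Lemma \ref{null}.

Put $c=\sum_{k\ge1}c_k$ and $Z'=\prod U_k^{[c_k]}$. Let $L\subseteq Z'$ be the locus where the
$k$-th subscheme is supported on $C_k$, for all $k$. By Proposition \ref{paving}(b), $L$ is
paved by affine spaces of dimension and codimension $c$. Now apply Proposition \ref{wall} to
the factors $\omega_{b_j}$, and use (M3). We find that $(Y^{[n]},Q_l,\Lambda_l')$ is built from
data of the form
\begin{equation}\label{up}
(Z\times Z',\ Z\times Z',\ Z\times L)[-r],
\end{equation}
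and also from data of the form
\begin{equation}\label{down}
(Z\times Z',\ Z',\ L)[r].
\end{equation}
Here $Z=\prod_{i=1}^rT^{[a_i]}$, with $r\ge0$, $a_i\ge1$ and $a:=\sum a_i=n-c$. By Proposition
\ref{paving}(a), $Z$ is paved by cells of dimension at least $a+r$, hence of codimension at
most $a-r$.

Consider (\ref{up}). A cover of $Z\times Z'$ is nonsingular, and the preimage of $Z\times L$ in
it is paved by cells $\kappa$ of codimension $e\le a-r+c$. Their normal bundles are trivial.
By (M3), (M1) and purity, the motive is an extension of the objects
$p_*\one_\kappa(-e)[-2e]$, which have level $e$. After the shift $[-r]$, the level is at most
$a+c=n$.

Consider (\ref{down}). By (M1) we may replace $Z$ with a cell $\kappa=\mathbb T\times\C^b$,
where $\mathbb T$ is a torus and $\dim\kappa\ge a+r$. A connected cover $\widetilde V$ of
$\kappa\times Z'$ corresponds to a subgroup of $\pi_1(\mathbb T)\times\pi_1(Z')$. Its
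intersection with the first factor defines a torus $\widetilde{\mathbb T}$, and its image in
the second factor defines a cover $\widetilde Z'\to Z'$. The induced map
$q:\widetilde V\to\widetilde Z'$ is the product of $\C^b$ and a
$\widetilde{\mathbb T}$-torsor. So it is Zariski locally trivial, with fibre a cell
$\widetilde\kappa$ of the same dimension as $\kappa$, and it is trivial over any affine space.

By (M3) we may compute the motive on $\widetilde Z'$. The preimage of $L$ is paved by affine
spaces $i:\C^c\to\widetilde Z'$. As $q_!\one$ is Zariski locally pulled back from a point,
purity gives $i^!q_!\one=i^*q_!\one(-c)[-2c]$. By base change and homotopy invariance, each of
these affine spaces contributes $p_!\one_{\widetilde\kappa}(-c)[-2c]$. This has level
$\dim\kappa+c\ge a+r+c$. After the shift $[r]$, the level is at least $n$.
\end{proof}

\subsection{The weight filtration on $H^*(V,A)$}

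\begin{pr}\label{WF}
We have $\sW_{2k}H^d(V,A)=\sW_{2k+1}H^d(V,A)=F_lH^d(V,A)$, where $l=n-d+k+1$.
\end{pr}

\begin{proof}
Since $F_0=0$ and $F_{n+1}=H^*(V,A)$, it suffices to treat $0\le l\le n+1$. The connecting maps
of (\ref{tower}) form a sequence
\[
\E_0\to\E_1[1]\to\dots\to\E_{n+1}[n+1]=0 .
\]
The fibre of the $i$-th arrow is $\G_i[i-1]$. By Proposition \ref{pure}, its level is both at
most and at least $n-i+1$. Let $\rho_l:\E_0\to\E_l[l]$ be the composition. Its fibre has level
$\ge n-l+1$, and its target has level $\le n-l$. By Lemma \ref{level}, both weight spaces in
the statement equal the kernel of $\rho_l$ on $H^d(V,A)$. We show in two steps that this
kernel is $F_l$.

\medskip\noindent
\emph{Step 1: neighbourhoods of the boundary curves.}
Let $(x,y)$ be toric coordinates on $T\cup B_j=\C\times\C^*$. Put
\[
u_j=x\cdot\max(|y|,|y|^{-1})^e,\qquad N_j=\{0<|u_j|<1/4\}.
\]
The set $\{0<|u_j|\le1\}$ is the preimage under $\Log$ of a closed convex cone around the
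$j$-th ray. Take $e$ so large that these cones meet each other, and the rays of the original
fan, only at the origin. Then the sets $\{|u_j|\le1/2\}$, $j\in J$, are disjoint and closed in
$Y_J$.

We claim that $N=(N_1,\dots,N_l)$ satisfies $F(N)=F_l$. Each $N_j$ contains the preimage of a
disc, so $F(N)\subseteq F_l$. Choose a continuous function $\chi\ge0$ on $\R^2$, positively
homogeneous of degree one, which is positive on our cones away from the origin and vanishes on
small sectors around the rays of the original fan. The maps $v\mapsto v/(1+t\chi(v))$ lift to
$T$. The lifts are the identity near the curves $C_k$, so they extend to a compression of $Y$.
At $t=1$ the sets $\Log N_j$ are sent into disjoint compact convex sets, which an isotopy moves
into disjoint round discs. The claim follows from (\ref{mono}).

\medskip\noindent
\emph{Step 2: the kernel of $\rho_l$ is $F(N)$.}
Let $\mathcal I$ be an injective resolution of the extension by zero of $K$ to $Q_l$. For
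$J\subseteq\{1,\dots,l\}$, the set $\Theta_J=(Y\setminus\bigcup_{j\in J}N_j)^{(n)}$ is closed in
$Y_J^{(n)}$. Put
\[
\Gamma^J=\Gamma(Y_J^{(n)},\mathcal I),\qquad
\Gamma^J_0=\Gamma_{\Theta_J}(Y_J^{(n)},\mathcal I)=\Gamma_{\Theta_J}(Y^{(n)},\mathcal I).
\]
With the restriction maps, the $\Gamma^J$ form a cube of complexes and the $\Gamma_0^J$ form a
subcube. We take total complexes, with the vertex $J$ shifted by $[\,|J|\,]$.

The first total complex is the augmented \v{C}ech complex of the covering of
$Q_l\setminus\Lambda_l$ by the open sets of cycles missing $B_j$, $j\le l$. It therefore
computes $H^*(\E_l[l],A)$. In the same way the face $J\subseteq\{1,\dots,i\}$ computes
$H^*(\E_i[i],A)$, and the inclusions of these faces induce the connecting maps of
(\ref{tower}), up to sign. So the inclusion of $\Gamma^\emptyset$ induces $\pm\rho_l$.

We have $\Theta_J=\bigcap_{j\in J}\Theta_{\{j\}}$, and the complement of
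$\bigcup_j\Theta_{\{j\}}$ in $Y^{(n)}$ is $\Omega(N)$. By the Mayer--Vietoris sequence for closed
supports, the second total complex computes $H^*(\Omega(N),K)$. The inclusion of
$\Gamma_0^\emptyset=\Gamma^\emptyset$ induces the restriction to $\Omega(N)$.

It remains to see that each $\Gamma^J/\Gamma^J_0$ is acyclic. This quotient is
$\Gamma(\Omega_J,\mathcal I)$, where $\Omega_J$ consists of the cycles on $Y_J$ which meet
$N_j\cup B_j$ for some $j\in J$. Let $\psi$ be a nonincreasing continuous function which equals
$1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. The maps
\[
(u_j,y)\longmapsto\bigl((1-t\,\psi(|u_j|))\,u_j,\ y\bigr),\qquad j\in J,
\]
extend by the identity to $Y_J$. For $t<1$ they are injective and preserve the $B_j$. For $t=1$
they send $N_j$ into $B_j$. They induce $G:\Omega_J\times[0,1]\to\Omega_J$. On each segment
$\{c\}\times[0,1]$, the cohomology sheaves of $G^*\mathcal I$ are constant on $[0,1)$ and zero at
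$1$. Such sheaves have no cohomology. By proper base change,
$H^*(\Omega_J\times[0,1],G^*\mathcal I)=0$. Restriction to $t=0$ shows that
$H^*(\Omega_J,\mathcal I)$ is a retract of this group.
\end{proof}

\section{The main result, examples, and a counterexample}

\subsection{$\sP_k=\sW_{2k}$ with arbitrary coefficients}

\begin{tm}\label{main}
Let $Y$ be a Looijenga surface and $f:Y\to\C$ an admissible map. Let $n\ge1$, let $V$ be a
finite \'etale cover of $Y^{[n]}$, and let $\sP$ be the perverse Leray filtration for
$V\to\C^{(n)}$. For every finitely generated abelian group $A$ and all $d,k$,
\[
\sP_kH^d(V,A)=\sW_{2k}H^d(V,A)=\sW_{2k+1}H^d(V,A)=F_{n-d+k+1}H^d(V,A).
\]
The same holds with coefficients in any field.
\end{tm}

\begin{proof}
Combine Propositions \ref{PF} and \ref{WF}.
\end{proof}

\begin{cor}\label{two}
Let $X\to\C$ be a proper holomorphic map from a nonsingular surface. Let $\Phi:Y\to X$ be a
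diffeomorphism from a Looijenga surface, under which the two almost complex structures are
homotopic, and such that the composition $Y\to\C$ is admissible. Then, for all $n$, $k$ and $A$,
\[
\phi_A^{[n]}\bigl(\sP_kH^*(X^{[n]},A)\bigr)=\sW_{2k}H^*(Y^{[n]},A)=\sW_{2k+1}H^*(Y^{[n]},A).
\]
If $A$ is a ring, then $\sP_k\cup\sP_{k'}\subseteq\sP_{k+k'}$ in $H^*(X^{[n]},A)$.
\end{cor}

\begin{proof}
The canonical bundle of $Y$ is trivial, and ${\rm SU}(2)$-bundles on an open $4$-manifold are
trivial. So Proposition \ref{lift} applies. Its isomorphism is defined over the symmetric
product of the surface. It can thus be pushed forward to $\C^{(n)}$, and it preserves $\sP$. The
equalities now follow from Theorem \ref{main}. The filtration (\ref{defW}) is multiplicative,
and $\phi^{[n]}_A$ preserves cup products.
\end{proof}

\subsection{The surface $E\times\C$, its quotients, and its Kummer varieties}

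If $S$ is a commutative algebraic group of dimension two, let $\Kum_n(S)$ be the fibre of the
sum map $S^{[n]}\to S$ over the identity. The variety $\Kum_n(E\times\C)$ maps properly onto the
space $\C^{n-1}$ of cycles on $\C$ with sum zero.

Write $E=\C/L$, and let $\Gamma$ be a group of $2$, $3$, $4$ or $6$ roots of unity preserving the
lattice $L$. It acts on $E\times\C$ by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$, and on
$T\simeq L\otimes\C^*$ through $L$. Let $X_\Gamma$ and $Y_\Gamma$ be the minimal resolutions of the
two quotients. The surface $X_\Gamma$ is fibred over $\C/\Gamma\simeq\C$.

\begin{tm}\label{pairs}
For each of the pairs
\[
\bigl((E\times\C)^{[n]},\,T^{[n]}\bigr),\qquad
\bigl(X_\Gamma^{[n]},\,Y_\Gamma^{[n]}\bigr),\qquad
\bigl(\Kum_n(E\times\C),\,\Kum_n(T)\bigr)
\]
there is an isomorphism between the cohomology groups with coefficients in $A$, natural in $A$
and compatible with cup products, which carries $\sP_k$ onto $\sW_{2k}=\sW_{2k+1}$. For the first
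pair, it can be chosen to induce over $\Q$ the map $\phi^{[n]}$ attached to any given
diffeomorphism $T\to E\times\C$.
\end{tm}

\begin{proof}
Put $X=E\times\C$. Both $X$ and $T$ are isomorphic to $(S^1)^2\times\R^2$ as real Lie groups. The
effect of a diffeomorphism on cohomology is determined by its effect on $H^1$. So it is also the
effect of an isomorphism of Lie groups $\Phi:T\to X$. Using the factor $\R^2$, we make $\Phi$
preserve the orientations. The two complex structures are then translation invariant and induce
the same orientation, so they are homotopic. The fibres of $T\to X\to\C$ are those of $\Log$.
Corollary \ref{two} now gives the assertions about the first pair.

For the second pair, consider the complex structure $J(z,w)=(-\bar w,\bar z)$ on $X$. It commutes
with $\Gamma$ and anticommutes with the given structure $I$. It identifies $X$ equivariantly with
$L\otimes\C^*$. The structures $I\cos t+J\sin t$ are conjugate to $I$ by $\Gamma$-equivariant linear
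maps which depend smoothly on $t$. So the minimal resolutions of their quotients form a smooth
family, which is a product away from the exceptional curves. Ehresmann's theorem gives a
diffeomorphism $Y_\Gamma\to X_\Gamma$, equal to the identity outside a compact set, under which the
complex structures are homotopic.

Take a nonsingular $\Gamma$-equivariant toric compactification of $T$. A nontrivial rotation
preserves no nonzero cone of the fan, so $\Gamma$ acts freely on the boundary. It also preserves the
invariant $2$-form of $T$, and the minimal resolution is crepant. Hence $Y_\Gamma$ is a Looijenga
surface. Its corner tori are images of fibres of $\Log$, and these are fibres of $X_\Gamma\to\C$.
Corollary \ref{two} applies again.

For the third pair, let $S$ be $X$ or $T$. The map $\Kum_n(S)\times S\to S^{[n]}$ given by translation
is a cover, pulled back from multiplication by $n$ on $S$. It is therefore pulled back from a cover
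of $S^{(n)}$. The group isomorphism $\Phi$ identifies these two covers, and also the two loci of
cycles with sum zero. Pulling back the space $\mathcal H$ of Proposition \ref{lift} to them, we get
multiplicative isomorphisms
\[
H^*(\Kum_n(X)\times X,A)\simeq H^*(\Kum_n(T)\times T,A),\quad
H^*(\Kum_n(X),A)\simeq H^*(\Kum_n(T),A),
\]
which commute with restriction to $\Kum_n(S)\times\{0\}$. The first exchanges $\sP$ and $\sW$, by
Theorem \ref{main}. It remains to see that restriction maps each step of these filtrations onto the
corresponding step for $\Kum_n(S)$. For $\sW$ this follows from functoriality, applied to the
inclusion and to the projection. For $\sP$, the map $\Kum_n(X)\times X\to\C^{n-1}\times\C$ is a
product, so that
\[
\sP_kH^*(\Kum_n(X)\times X,A)=\bigoplus_i\sP_{k-i}H^*(\Kum_n(X),A)\otimes H^i(E,\Z).\qedhere
\]
\end{proof}

\subsection{Where the integral exchange fails}

De Cataldo, Hausel and Migliorini \cite[\S4.4]{dCHM} consider nonsingular symplectic varieties $Z$
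with a $\C^*$-action which scales the symplectic form with weight one. They require that the
affinization map $h$ be proper with fibres of half the dimension, and that the action contract its
target to a point. They ask whether there is always a nonsingular variety $\widetilde Z$ whose halved
weight filtration matches $\sP$ in rational cohomology. With integer coefficients the answer is
negative, even when it is positive over $\Q$.

\begin{pr}\label{counter}
There is a sixfold $Z$ with these properties such that:

{\rm (a)} $Z$ is diffeomorphic to a nonsingular affine symplectic variety, by a map which identifies
$\sP_k$ with $\sW_{2k}=\sW_{2k+1}$ in rational cohomology;

{\rm (b)} for $A=\Z$ and for $A=\Z/2$, no graded isomorphism from $H^*(Z,A)$ to the cohomology of a
nonsingular variety carries $\sP_0$ into $\sW_0$.
\end{pr}

\begin{proof}
We use Igusa's threefold. Let $\tau\in E$ have order two. The involutions
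\[
(z_1+\tau,\,-z_2,\,-z_3),\qquad(-z_1,\,z_2+\tau,\,-z_3+\tau)
\]
generate a group $G\simeq(\Z/2)^2$ which acts freely on $E^3$. Let $Z=(E^3\times\C^3)/G$ be the
cotangent bundle of $E^3/G$, with the action scaling the fibres. Its affinization is
$h:Z\to\C^3/G$, and it has the required properties.

The affine action of $G$ on the compact torus $E^3\simeq(S^1)^6$ extends to a free symplectic action on
$T^3$. The quotient $T^3/G$ is diffeomorphic to $Z$. The group $H^d(Z,\Q)=H^d(E^3,\Q)^G$ injects into
the cohomology of a general fibre of $h$. By (\ref{flag}), $\sP_{d-1}H^d=0$ and $\sP_dH^d=H^d$. The
group $H^d(T^3/G,\Q)$ is pure of weight $2d$. This proves (a).

A nontrivial character of $G$ gives a nonzero class $\epsilon\in H^1(Z,\Z/2)$. Since $H^1(E^3,\Q)^G=0$,
we have $H^1(Z,\Z)=0$. So the Bockstein $\beta\epsilon\in H^2(Z,\Z)$ is nonzero. The group $G$ acts
freely on $\C^3$ outside the coordinate axes, and a general curve section $\Lambda^1\subset\C^3/G$
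avoids their image. Over $\Lambda^1$, the class $\epsilon$ is therefore pulled back from $\Lambda^1$. It
follows that $\epsilon$ vanishes over $\Lambda^0$. Also $\beta\epsilon$ vanishes over $\Lambda^1$, because
an affine curve has no $H^2$. By (\ref{flag}), both classes belong to $\sP_0$. But
$\sW_0H^1=\sW_0H^2=0$ on every nonsingular variety, by (\ref{defW}).
\end{proof}

This example relies on the fundamental group and on the singularities of the base. It leaves open the
following case, in which the base is an affine space.

\begin{qn}
Does $\sP_k=\sW_{2k}$ hold in the integral cohomology of the twisted ${\rm GL}_n$-character varieties of
a curve of genus at least two?
\end{qn}

Our method would require an analogue of the boundary curves $B_j$ for these varieties, and we do not have
one.

\end{document}
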